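\documentclass[aps,prd,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\sv}{\langle\sigma v\rangle}

\begin{document}

\title{Raising the Mass Bound on a Stable Fourth Generation Majorana Neutrino:\\ From LEP to LZ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I derive new lower bounds on the mass of a stable fourth generation neutrino with both Dirac and Majorana mass terms. The bound in use for the lighter eigenstate is $m_1>33.5$ GeV. I show that LEP's neutrino count cannot be lowered by misidentified decays of the heavier eigenstate, and obtain $m_1>42.6$ GeV and $m_1+m_2>90$ GeV at 95 percent confidence for any mass splitting and any Higgs coupling. If the neutrino's Higgs coupling is at least 0.8 of its one doublet value, invisible Higgs decays raise the bound to 61.5 GeV. For a neutrino that survives as a thermal relic, I derive a lower bound on the abundance which includes both resonances and coannihilation. LZ's spin dependent limit then gives $m_1>70$ GeV for every $m_2$ when the Higgs coupling is between 0.17 and 1.4 of the one doublet value. For weaker coupling only a small region near $m_1=m_2=m_Z/2$ escapes.
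\end{abstract}

\maketitle

\section{Introduction}

A fourth generation neutrino may have both a Dirac and a Majorana mass. It then splits into Majorana states $N_1$ and $N_2$, with masses $m_1\le m_2$. If $N_1$ is the lightest new lepton and does not decay inside a detector, its mass is only weakly constrained. This work asks how light it can be.

The standard limits on stable neutrinos are 45.0 GeV for a pure Dirac state and 39.5 GeV for a pure Majorana state \cite{delphi}. Carpenter \cite{Carpenter} observed that mixing reduces the coupling of $N_1$ to the Z. Allowing 21 MeV of extra invisible width, she found that the limit drops to 33.5 GeV. Her recast of a LEP squark search removed much of the mass plane but left the compressed region open. The 33.5 GeV limit has been adopted in later work, as recently as 2023 \cite{Aparici,Mahapatra}. For an exactly Dirac neutrino and one Higgs doublet, a lineshape fit gives $46.7\pm0.2$ GeV \cite{Bulanov}, but that fit does not cover split masses.

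Higgs data have since excluded a perturbative fourth generation with a single Higgs doublet \cite{Eberhardt}. That argument depends on the scalar sector. With two doublets, the new contributions to the loop induced Higgs couplings can cancel \cite{Das}. A useful bound on the neutrino should therefore assume as little as possible about the scalars. Here the Higgs coupling of the neutrino, in units of its one doublet value, is a free real parameter $\kappa$.

A neutrino which is stable on cosmological time scales is also a subdominant part of the dark matter \cite{Rybka}. Keung and Schwaller \cite{Keung} computed its abundance numerically and found no constraint from the direct searches of the time. Zhou \cite{Zhou} excluded roughly 55 to 175 GeV using the exchange of a 115 GeV Higgs boson, a constraint which disappears with the Higgs coupling. Bao, Gong, Si and Zhou \cite{Bao} found an allowed window of 41 to 59 GeV. Two observations in these papers are used below: the doublet fraction of $N_1$ is at least one half \cite{Keung,Zhou}, and the mixing angle largely cancels between the abundance and the scattering rate \cite{Zhou,Bao}. The analogous resonant regions for a light neutralino were recently closed by a numerical study \cite{Cao}.

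The results of this work are listed in Table \ref{tab}. The first line has the same hypotheses as the bound of Ref.~\cite{Carpenter}. Most of its numerical gain comes from using the current LEP neutrino count \cite{Janot}. The new step is to show that this count remains valid whatever $N_2$ looks like in a detector. The second line applies a known mechanism \cite{Belotsky,Keung} to present data. The last two lines follow from an analytic bound on the relic abundance that holds for every $m_2$. They cover the Z resonance, which the relic studies above left open.

\begin{table}[h]
\begin{tabular}{lll}
\hline
Lifetime of $N_1$ \qquad & Higgs coupling \qquad\qquad & Bound\\
\hline
collider stable & any & $m_1>42.6$ GeV and $m_1+m_2>90$ GeV\\
collider stable & $|\kappa|\ge0.8$ & $m_1>61.5$ GeV\\
thermal relic & $|\kappa|\le1.4$ & $m_1>70$ GeV outside the region (\ref{box})\\
thermal relic & $0.17\le|\kappa|\le1.4$ & $m_1>70$ GeV\\
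\hline
\end{tabular}
\caption{Bounds derived here. The collider inputs are at 95 percent confidence and the direct detection input at 90 percent. Further assumptions for the last three lines are stated in Sections IV and V.}
\label{tab}
\end{table}

Section II collects the couplings and widths. Section III treats LEP, Section IV invisible Higgs decays, and Section V the relic neutrino. Section VI concludes.

\section{Neutrino Masses, Couplings and Widths}

Let $\nu$ be the doublet neutrino and $\chi$ the singlet, with mass terms $m_D\nu\chi+\frac12M\chi\chi+{\rm h.c.}$ Rephasing the fields makes $m_D$ and $M$ nonnegative. The substitution $\nu=ic_\theta N_1+s_\theta N_2$, $\chi=-is_\theta N_1+c_\theta N_2$ diagonalizes the masses. With $\Sigma=m_1+m_2$ and $\Delta=m_2-m_1$, one finds $M=\Delta$, $m_D^2=m_1m_2$ and
\begin{equation}
c_\theta^2=\frac{m_2}{\Sigma}\ge\frac12,\qquad s_\theta^2=\frac{m_1}{\Sigma}.
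\label{mix}
\end{equation}
The charged lepton is heavier than 100 GeV \cite{L3}.

The Z couples to $N_1N_1$ and $N_2N_2$ through axial currents, with weights $c_\theta^2$ and $s_\theta^2$. It couples to $N_1N_2$ through a vector current, with weight $2s_\theta c_\theta$ \cite{Carpenter}. Define
\begin{equation}
\psi(t)=(1-t)^{3/2},\qquad \phi(t)=(1-t)^{1/2}(1+t/2),
\end{equation}
both set to zero for $t>1$. Both decrease from 1 to 0, since $\phi^2=1-\frac34t^2-\frac14t^3$. At center of mass energy $E$, the rates into $N_iN_j$ relative to one massless neutrino flavor are
\begin{equation}
F_{11}=c_\theta^4\,\psi\Big(\frac{4m_1^2}{E^2}\Big),\qquad
F_{22}=s_\theta^4\,\psi\Big(\frac{4m_2^2}{E^2}\Big),\qquad
F_{12}=\frac12\Big(1-\frac{\Delta^2}{\Sigma^2}\Big)\,\phi\Big(\frac{\Sigma^2}{E^2}\Big)\,\psi\Big(\frac{\Delta^2}{E^2}\Big).
\label{F}
\end{equation}
Their sum $F$ is at most 1. For $\Delta=0$ it reduces to the Dirac result $\beta(3+\beta^2)/4$, with $\beta$ the neutrino velocity. I write the Z resonance factor as
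\begin{equation}
B(E)=\bigg[1+\frac{m_Z^2}{\Gamma_Z^2}\Big(1-\frac{m_Z^2}{E^2}\Big)^2\bigg]^{-1},
\end{equation}
and use $m_Z=91.188$ GeV, $\Gamma_Z=2.4955$ GeV and $\epsilon\equiv\Gamma_\nu/\Gamma_Z=0.0670$.

The observed Higgs boson enters through $m_D\to m_D(1+\kappa h/v)$, with $v=246.2$ GeV and $m_h=125.2$ GeV. Each $N_i$ gets a scalar coupling $y=2\kappa c_\theta^2m_1/v$, and $N_1N_2$ gets a pseudoscalar coupling $y\Delta/2m_D$. The Higgs partial widths are
\begin{equation}
\Gamma_{ii}=\frac{y^2m_h}{16\pi}\,\psi\Big(\frac{4m_i^2}{m_h^2}\Big),\qquad
\Gamma_{12}=\frac{y^2m_h}{8\pi}\,\frac{\Delta^2}{4m_1m_2}\Big(1-\frac{\Sigma^2}{m_h^2}\Big)^{1/2}\psi\Big(\frac{\Delta^2}{m_h^2}\Big).
\label{hw}
\end{equation}

\section{Mass Bounds from LEP}

\subsection{Neutrino Counting at the Z Pole}

LEP extracts the number of neutrinos from the hadronic peak cross section $\sigma^0$ and the ratio $R_\ell$ of hadronic to leptonic events,
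\begin{equation}
\rho N_\nu=\Big(\frac{12\pi R_\ell}{m_Z^2\sigma^0}\Big)^{1/2}-R_\ell-3-\delta_\tau .
\label{count}
\end{equation}
Here $\rho=\Gamma_\nu/\Gamma_\ell=1.9906$ and $\delta_\tau=-0.0023$. Only ratios of widths enter, so a common rescaling of the Z couplings by loops of new particles drops out. The current value is $N_\nu=2.9963\pm0.0074$ \cite{Janot}. A Gaussian likelihood with a flat prior on $N_\nu\ge3$ gives the 95 percent limit
\begin{equation}
N_\nu-3<0.0123 .
\label{limit}
\end{equation}
The ordinary one sided limit would be stronger, 0.0085.

Before using Eq.~(\ref{limit}) one must deal with $N_2$. Depending on its lifetime and on $\Delta$, an event containing it may be lost, counted as hadronic, or counted as a lepton pair. Such events change both inputs to Eq.~(\ref{count}), and could conceivably mask the $N_1N_1$ signal. I now show that they cannot. I assume only that they are not selected more efficiently than ordinary Z decays.

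Measure all widths in units of the true $\Gamma_\ell$, and evaluate $F$ at $E=m_Z$. Divide the new width as $\rho F=n_0+n_h+n_\ell$, according to the three outcomes above. All three terms are nonnegative, and $n_0\ge\rho F_{11}$ because $N_1N_1$ events are invisible. Let $R>20.7$ be the true hadronic width and put $R'=R+n_h$. The total width is
\begin{equation}
G=R'+3+\delta_\tau+3\rho+n_0+n_\ell .
\end{equation}
The flavor averaged lepton yield is multiplied by $1+\eta$, where $0\le\eta\le n_\ell$ for any weighting of the flavors. With $z=(1+\eta)^{-1/2}$, the measured quantities are
\begin{equation}
\sigma^0=\frac{12\pi R'}{m_Z^2G^2},\qquad R_\ell=R'z^2 .
\label{meas}
\end{equation}
Substituting into Eq.~(\ref{count}) gives
\begin{equation}
\rho(N_\nu-3)=n_0+n_\ell+(1-z)\big[R'(1+z)-G\big].
\label{id}
\end{equation}
Since $n_0+n_\ell\le\rho<2$, one has $z>1/\sqrt3$. The bracket is therefore larger than $20.7/\sqrt3-3-4\rho>0$. It follows that
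\begin{equation}
F_{11}\le N_\nu-3
\label{lemma}
\end{equation}
however the $N_2$ events are classified.

The same identity bounds the total new width. Equations (\ref{meas}) and (\ref{id}) give
\begin{equation}
\rho F=\rho(N_\nu-3)+(R_\ell-R)+(1-z)G .
\end{equation}
At any point obeying Eq.~(\ref{limit}), one has $n_0+n_\ell<0.025$, so $z>0.987$ and $G<R'+9$. Using $n_\ell\ge\eta\ge2(1-z)$ in Eq.~(\ref{id}) gives $\rho(N_\nu-3)\ge(1-z)(0.987R'-7)$. The ratio $(R'+9)/(0.987R'-7)$ is below 2.3 for $R'>20.7$. Hence
\begin{equation}
F\le3.3\,(N_\nu-3)+(R_\ell-R)/\rho .
\end{equation}
The measured ratio is $R_\ell=20.767\pm0.025$ \cite{LEP}. The prediction is fixed by $\alpha_s$ and the measured weak mixing angle, and I take $R=20.74\pm0.02$. The right side is then $0.001\pm0.041$, where the two errors are added linearly to cover any correlation. At 95 percent confidence,
\begin{equation}
F<0.09 .
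\label{total}
\end{equation}

The mass bound follows in three steps.
\begin{itemize}
\item If $m_1\le42.4$ GeV, then $c_\theta^4\ge1/4$ gives $F_{11}\ge0.0497/4>0.0124$. This is excluded by Eqs.~(\ref{limit}) and (\ref{lemma}).
\item If $m_1>42.4$ GeV and $\Sigma\le90$ GeV, then $\Delta<5.2$ GeV and $F_{12}\ge0.498\times0.239\times0.995>0.11$. This is excluded by Eq.~(\ref{total}).
\item If $m_1\le42.6$ GeV and $\Sigma>90$ GeV, then $c_\theta^2>47.4/90$ and $F_{11}\ge0.277\times0.0452>0.0125$. This is excluded as in the first step.
\end{itemize}
Therefore
\begin{equation}
m_1>42.6\GeV,\qquad m_1+m_2>90\GeV .
\label{main}
\end{equation}
For a given mixing angle, Eq.~(\ref{lemma}) reads
\begin{equation}
m_1>\frac{m_Z}{2}\Big[1-\big(0.0123/c_\theta^4\big)^{2/3}\Big]^{1/2}.
\end{equation}
This gives 43.5 GeV at $m_2=100$ GeV. In the pure Majorana limit it gives 44.3 GeV, in place of 39.5 GeV. The point $(m_1,m_2)=(42.8,49)$ GeV has $F=F_{11}=0.0117$ and passes both tests, so Eq.~(\ref{main}) is within 0.2 GeV of the best bound they can give.

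Equation (\ref{meas}) involves the Z self energy only at $E=m_Z$. It does not use the derivative that is singular at a threshold \cite{Bulanov}. I do rely on the published peak parameters, which were fitted with a smooth lineshape, and I have not refitted the scan data. As a measure of the sensitivity to this input, doubling the limit (\ref{limit}) would still leave $m_1>40.4$ GeV from the first step alone.

\subsection{Neutralino Search at LEP II}

The squark recast of Ref.~\cite{Carpenter} leaves open splittings below about 20 GeV (see also Ref.~\cite{Keung}). OPAL's neutralino search reaches further. At $E=208$ GeV it limits the production cross section times the hadronic branching fraction to 0.1 pb, for splittings above 5 GeV and up to about 1 GeV from the kinematic limit \cite{OPAL}. The process $e^+e^-\to N_1N_2$, $N_2\to N_1Z^*$ has the same Lorentz structure as higgsino production, so I apply this limit directly.

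The Born cross section is
\begin{equation}
\sigma_{12}=\frac{12\pi}{E^2}\,\frac{\Gamma_\ell}{\Gamma_Z}\,\epsilon\,B(E)\,F_{12}=0.876\,F_{12}\ {\rm pb}.
\end{equation}
In the band $5<\Delta\le20$ GeV, $100\le\Sigma\le185$ GeV, Eq.~(\ref{F}) gives $F_{12}\ge0.48\times0.637\times0.986>0.30$. Allowing a 20 percent loss to initial state radiation, the hadronic branching fraction of $N_2$ must be below 0.48. The $u$, $d$ and $s$ channels alone make it about 0.58 for decay through a $Z^*$.

The band is therefore excluded if $N_2$ decays only through the Z, as assumed in Ref.~\cite{Carpenter}. The loop decay $N_2\to N_1\gamma$ can weaken this exclusion, particularly at small $\Delta$. No other result in this paper depends on it.

\section{Invisible Higgs Decays at LHC}

ATLAS limits the invisible branching fraction of the Higgs boson to 0.107, assuming standard production rates \cite{ATLAS}. I make the same assumption, and take the width into standard model particles to be 4.1 MeV.

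Decays involving $N_2$ need not be invisible, and so may dilute the signal. This effect is limited. Equation (\ref{hw}) gives $\Gamma_{22}\le\Gamma_{11}$. When $N_1N_2$ is open one has $\Delta<m_h-2m_1$, and for $m_1>42.6$ GeV
\begin{equation}
\frac{\Gamma_{12}}{\Gamma_{11}}\le\frac{\Delta^2}{2m_1m_2(1-4m_1^2/m_h^2)}
\le\frac{\Delta}{m_2}\,\frac{m_h^2}{2m_1(m_h+2m_1)}<\frac12 .
\label{ratio}
\end{equation}
Thus $\Gamma_{11}/(4.1\,{\rm MeV}+2.5\,\Gamma_{11})<0.107$, or $\Gamma_{11}<0.60$ MeV. On the other hand, Eq.~(\ref{mix}) gives
\begin{equation}
\Gamma_{11}\ge\kappa^2\,\frac{m_1^2m_h}{16\pi v^2}\,\psi\Big(\frac{4m_1^2}{m_h^2}\Big).
\end{equation}
The right side decreases for $m_1>m_h/\sqrt{10}=39.6$ GeV. It equals $23.8\kappa^2$ MeV at 49 GeV and $1.01\kappa^2$ MeV at 61.5 GeV. For every $m_2$, then,
\begin{equation}
m_1>49\GeV\quad{\rm if}\ |\kappa|\ge0.17,\qquad\qquad
m_1>61.5\GeV\quad{\rm if}\ |\kappa|\ge0.8 .
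\label{higgs}
\end{equation}

\section{Mass Bounds on a Relic Neutrino}

Now suppose that $N_1$ outlives the universe. I assume a standard radiation era with no entropy injection, beginning with the neutrinos in equilibrium at a temperature $T\simeq m_1/10$. I also assume that their share $f$ of the dark matter is the same locally as on average. Direct detection bounds the abundance from above, and so requires a minimum amount of annihilation. I will show that Z and Higgs exchange do not supply it.

\subsection{Spin Dependent Scattering}

Z exchange gives the operator $(G_F/\sqrt2)\,c_\theta^2T_{3q}\,\bar N_1\gamma^\mu\gamma^5N_1\,\bar q\gamma_\mu\gamma^5q$. The cross section on a neutron is \cite{JKG}
\begin{equation}
\sigma_n=\frac{3}{2\pi}G_F^2\mu_n^2\,c_\theta^4\,(g_A+\Delta s)^2\ge2.9\times10^{-38}\,c_\theta^4\ {\rm cm}^2 .
\end{equation}
Here $\mu_n$ is the reduced mass, evaluated for a neutrino of at least 40 GeV, $g_A=1.27$, and the strange spin fraction is $\Delta s\ge-0.09$. Higgs exchange does not interfere with this on an unpolarized target and can only add events.

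At a mass of 40 GeV, LZ's 90 percent limit on $f\sigma_n$ is about $4\times10^{-43}$ cm$^2$ \cite{LZ}. I weaken it to $6\times10^{-43}$ cm$^2$ as an allowance for the proton coupling and for nuclear structure. No other point on the LZ curve is needed. At fixed coupling and number density, the recoil spectrum depends on the mass only through the minimum velocity for a given recoil energy. That velocity falls as the mass rises, so a heavier particle gives at least as many events at every recoil energy. Hence
\begin{equation}
f\,c_\theta^4<2.1\times10^{-5}\,(m_1/40\GeV).
\end{equation}

Let $Y$ be the number of fourth generation leptons per unit entropy, and $Y_0$ its present value. For $\Omega_{\rm DM}h^2=0.120$ one has $f=2.29\times10^9\,Y_0\,m_1/{\rm GeV}$. The limit becomes independent of the mass,
\begin{equation}
c_\theta^4\,Y_0<2.3\times10^{-16}.
\label{Ymax}
\end{equation}
The state $N_2$ survives until today only if $\Delta$ is well below an MeV. In that case $s_\theta^4\simeq c_\theta^4$ and Eq.~(\ref{Ymax}) still applies.

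\subsection{A Lower Bound on the Abundance}

Weak scattering on the plasma keeps the new leptons in equilibrium with each other. Their total abundance obeys \cite{GS,EG}
\begin{equation}
\frac{dY}{dT}=\lambda\,\sv\,(Y^2-Y_{\rm eq}^2),\qquad
\lambda=\sqrt{\frac{\pi g_*}{45}}\,M_{\rm Pl}\le3.39\times10^{19}\GeV,
\end{equation}
where I used $g_*^{1/2}\le10.5$. As the universe cools $Y_{\rm eq}$ decreases, so $Y$ cannot fall below it. Set $T_0=m_1/30$. With at most 110 entropy degrees of freedom,
\begin{equation}
Y(T_0)\ge Y_{\rm eq}(T_0)\ge0.144\,\frac{2}{110}\,30^{3/2}e^{-30}>4\times10^{-14}.
\end{equation}
Dropping the $Y_{\rm eq}^2$ term gives $d(1/Y)/dT\ge-\lambda\sv$. Integration yields
\begin{equation}
\frac1{Y_0}\le2.5\times10^{13}+(3.39\times10^{19}\GeV)\,I,\qquad I\equiv\int_0^{T_0}\sv\,dT .
\end{equation}
No freeze out temperature had to be determined. Together with Eq.~(\ref{Ymax}) and $c_\theta^4\ge1/4$, this shows that an allowed point must have
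\begin{equation}
I>1.25\times10^{-4}\,c_\theta^4\GeV^{-1}.
\label{need}
\end{equation}

\subsection{Annihilation through the Z and the Higgs}

For center of mass momentum $p$, the cross section into light fermions through the Z is
\begin{equation}
\sigma_{ij}=(1+\delta_{ij})\,\frac{3\pi}{p^2}\,\epsilon\,F_{ij}(E)\,B(E).
\end{equation}
Near the $N_1N_1$ threshold this reproduces the P wave coefficient of Ref.~\cite{Keung}. The thermal average over all pairs is \cite{EG}
\begin{equation}
\sv_Z=\frac{6\pi\epsilon}{T\big[\sum_im_i^2K_2(m_i/T)\big]^2}\int dE\,E^2K_1(E/T)\,F(E)\,B(E).
\end{equation}
Relative to $\sqrt{\pi/2x}\,e^{-x}$, the function $K_1(x)$ is at most $1+3/(8x)$ and $K_2(x)$ is at least $1+15/(8x)$. Keeping only the leading forms therefore overestimates the rate. With $r=e^{-\Delta/T}$,
\begin{equation}
\sv_Z\le\frac{6\sqrt{2\pi}\,\epsilon}{m_1^3T^{3/2}(1+r)^2}\int dE\,E^{3/2}e^{-(E-2m_1)/T}F(E)\,B(E).
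\end{equation}

In each channel let $Q=E-m_i-m_j$ and $t=(m_i+m_j)^2/E^2$. Since $1-t\le2Q/E$,
\begin{equation}
E^{3/2}\psi(t)\le(2Q)^{3/2},\qquad E^{3/2}\phi(t)\le\tfrac32E\,(2Q)^{1/2}.
\label{kin}
\end{equation}
Let $\bar B(E)$ be the largest value of $B$ at energies $E$ or above. The remaining integrals are gamma functions, and give
\begin{equation}
\sv_Z\le\frac{18\pi\epsilon}{m_1^3(1+r)^2}
\Big[(c_\theta^4+s_\theta^4r^2)\,T\,\bar B(2m_1)+s_\theta^2c_\theta^2\,r\,\big(\Sigma+\tfrac32T\big)\bar B(\Sigma)\Big].
\end{equation}
In the first term, $c_\theta^4+s_\theta^4r^2\le c_\theta^4(1+r)^2$. In the second, $\frac32T\le\Sigma/40$, $s_\theta^2\Sigma=m_1$ and $c_\theta^2\le2c_\theta^4$. Integrating over $T$,
\begin{equation}
I_Z\le\frac{c_\theta^4}{m_1}\Big[2.11\times10^{-3}\,\bar B(2m_1)+0.259\,w\,\bar B(\Sigma)\Big].
\label{IZ}
\end{equation}
The coannihilation weight is
\begin{equation}
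w=\frac1{T_0}\int_0^{T_0}\frac{r\,dT}{(1+r)^2}\le\min\Big(\frac14,\ \frac{e^{-a}}{1+a}\Big),\qquad a=\frac{\Delta}{T_0},
\end{equation}
where the second entry is the standard bound on the exponential integral $E_2(a)$.

The Higgs resonance is narrow. By detailed balance, the annihilation rate through it is at most the equilibrium rate of $h\to N_iN_j$ decays,
\begin{equation}
\sv_h\le\frac{(2\pi m_h/T)^{3/2}}{2m_1^3(1+r)^2}\,e^{-(m_h-2m_1)/T}\,(\Gamma_{11}+\Gamma_{22}+\Gamma_{12}).
\label{hres}
\end{equation}
Put $k_{ij}=(m_h-m_i-m_j)/T$, and omit closed channels. Equation (\ref{hw}) and $1-t\le2Q/E$ give $\sv_h\le\sqrt\pi\,\kappa^2c_\theta^4\,m_hH/(m_1v^2)$, with
\begin{equation}
H=\frac{1}{(1+r)^2}\Big[k_{11}^{3/2}e^{-k_{11}}+r^2k_{22}^{3/2}e^{-k_{22}}
+\frac{m_h\Delta^2r}{4m_1m_2T}\,k_{12}^{1/2}e^{-k_{12}}\Big].
\end{equation}
The first two terms contribute at most 0.41, the maximum of $k^{3/2}e^{-k}$. The third contributes less than 0.01, because $k^{1/2}e^{-k}<0.43$ and $\Delta^2r<0.55\,T^2$. Wherever the masses lie relative to the resonance,
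\begin{equation}
I_h\le5.2\times10^{-5}\,\kappa^2c_\theta^4\GeV^{-1}.
\label{Ih}
\end{equation}
For $m_1\le52$ GeV one has $k_{11}>12.2$. Using Eq.~(\ref{ratio}) in Eq.~(\ref{hres}) then replaces $H$ by $2.5\,k_{11}^{3/2}e^{-k_{11}}<6\times10^{-4}$, so that $I_h<10^{-7}\kappa^2c_\theta^4\GeV^{-1}$.

The other standard model channels are negligible for $m_1\le70$ GeV. Helicity suppressed annihilation has $\sigma v\lesssim10^{-9}\GeV^{-2}$. Producing a pair of weak bosons, or colliding with the charged lepton, requires an energy at least 20 GeV above $2m_1$. Since $T_0\le2.34$ GeV, fewer than 0.3 percent of pairs have this energy. Their cross sections are nonresonant, of order $G_F^2E^2/\pi\sim10^{-6}\GeV^{-2}$. These channels add about $10^{-8}\GeV^{-1}$ to $I$, a hundredth of the smallest margin found below.

\subsection{Exclusion in the Mass Plane}

Take $|\kappa|\le1.4$. By Eq.~(\ref{main}), only $m_1>42.6$ GeV and $\Sigma>90$ GeV need be considered.
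\begin{itemize}
\item If $52\le m_1\le70$ GeV, both $\bar B$ factors are below $B(104\GeV)<0.014$. Equations (\ref{IZ}) and (\ref{Ih}) give $I/c_\theta^4\le(0.18+1.02)\times10^{-4}\GeV^{-1}$.
\item If $m_1<52$ GeV and $\Sigma\ge98$ GeV, then $\bar B(\Sigma)<0.040$, so $w\bar B(\Sigma)<0.01$. This gives $I/c_\theta^4<1.11\times10^{-4}\GeV^{-1}$.
\item If $\Sigma<98$ GeV and $\Delta\ge5$ GeV, then $m_1<46.5$ GeV and $a>3.2$, so $w<0.01$. Again $I/c_\theta^4<1.11\times10^{-4}\GeV^{-1}$.
\end{itemize}
Each case violates Eq.~(\ref{need}). All masses $m_1\le70$ GeV are therefore excluded, except possibly in the region
\begin{equation}
90\GeV<m_1+m_2<98\GeV,\qquad m_2-m_1<5\GeV ,
\label{box}
\end{equation}
where S wave coannihilation sits on the Z pole. This conclusion holds even if the neutrino does not couple to the observed Higgs boson. In the region (\ref{box}) one has $m_1<49$ GeV, which Eq.~(\ref{higgs}) excludes for $|\kappa|\ge0.17$. Thus
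\begin{equation}
m_1>70\GeV\quad\mbox{for all }m_2,\qquad 0.17\le|\kappa|\le1.4 .
\end{equation}

An extended scalar sector may add annihilation channels. The margin in the three cases is at least $5\times10^{-6}c_\theta^4\GeV^{-1}$. The exclusion therefore holds provided the added channels have $\sv<5\times10^{-7}\GeV^{-2}$, over two hundred times the usual thermal cross section. A light mediator or a tuned pseudoscalar resonance could violate this condition.

Equation (\ref{need}) also constrains heavier neutrinos. For $70\GeV<m_1<1$ TeV the Higgs resonance is closed, and Eq.~(\ref{IZ}) gives $I_Z<3\times10^{-6}c_\theta^4\GeV^{-1}$. All remaining channels together, averaged over $0<T<T_0$, must then satisfy
\begin{equation}
\sv>10^{-22}\,(100\GeV/m_1)\ {\rm cm^3/s}.
\label{heavy}
\end{equation}
This condition holds for any scalar sector. I have not bounded the boson channels in this mass range, and so do not claim an exclusion there.

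\section{Conclusions}

Mixing between the two Majorana states weakens the Z pole bound on a stable fourth generation neutrino by less than 2 GeV. For any splitting, any decay pattern of $N_2$ and any Higgs coupling, $N_1$ must be heavier than 42.6 GeV. This replaces the 33.5 GeV bound and closes three quarters of the gap to $m_Z/2$. For a pure Majorana neutrino the limit rises from 39.5 to 44.3 GeV.

If $N_1$ is a thermal relic, the coupling that depletes it also makes it scatter, and even resonant annihilation generally leaves too much of it. The bound is then 70 GeV for $0.17\le|\kappa|\le1.4$. For smaller $|\kappa|$, only the region (\ref{box}) remains below 70 GeV.

Two problems remain. A fit to the LEP scan data with the split thresholds of Eq.~(\ref{F}), extending Ref.~\cite{Bulanov}, would test the region (\ref{box}) directly. Above 70 GeV, Eq.~(\ref{heavy}) reduces the relic question in any given model to a calculation of its annihilation cross section.

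\end{document}
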